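\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ee}{\varepsilon}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}

\begin{document}

\title{Hermite interpolation and extended normal forms for elementary bifurcations of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glendinning and Simpson showed that near a saddle-node, transcritical, pitchfork or period-doubling bifurcation a one-dimensional map is differentiably conjugate, basin by basin, to a polynomial normal form with one or two extra terms. We give a simpler proof of their four theorems. The polynomial that matches the map and its derivative at the bifurcating points has the right multipliers by construction, and it becomes the Taylor polynomial at the bifurcation. In suitable coordinates it is the required normal form, so no multiplier has to be expanded. The conjugacies are constructed in full.
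\end{abstract}

\section{Introduction}
\label{sect:intro}

The classical bifurcation theorems compare a family of maps with a truncated normal form by means of a homeomorphism \cite{Kuznetsov}. A differentiable conjugacy must also preserve the multiplier of every periodic orbit, and the truncated forms have too few coefficients for this. Glendinning and Simpson \cite{GS} showed that the extended normal forms of Table~\ref{table:1} have enough. With suitably chosen coefficients they are differentiably conjugate to the given map on each basin of attraction or repulsion.

Most of the work in \cite{GS} goes into finding the coefficients. The periodic points and multipliers of both maps are expanded in the parameter or its square root, the multipliers as far as fourth order. Equating the multipliers gives equations that are singular at the bifurcation. These are combined and divided by suitable powers of the parameter, case by case, until the Implicit Function Theorem applies. The later account \cite{GSsurvey} takes the same route.

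We avoid these equations altogether. A polynomial with the same value and derivative as the map at each point of a periodic orbit has that same orbit, with the same multiplier. Two points call for a cubic and three for a quintic, which are exactly the degrees in Table~\ref{table:1}. Moreover, interpolation is not singular when the points collide. Each proof therefore has three steps:
\begin{itemize}
\item the \textbf{skeleton}, in which the periodic points are counted;
\item \textbf{interpolation} at these points, in a coordinate that gives the interpolating polynomial the shape of the normal form; and
\item the \textbf{differentiable conjugacies}, which follow from the equality of multipliers.
\end{itemize}
For the transcritical bifurcation the second step is just the rescaling of a cubic.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Bifurcation & Extended normal form & Double nodes & Coordinate\\
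\hline
saddle-node & $y+\nu-y^2+ay^3$ & $x_-,x_+$ & $x-\xi$\\
transcritical & $y+\nu y-y^2+ay^3$ & $0,x_1$ & $x$\\
pitchfork & $y+\nu y+b\nu y^2-y^3+ay^5$ & $x_-,0,x_+$ & $x/(1-tx)$\\
period-doubling & $-y-\nu y+y^3+ay^5$ & $x_-,0,x_+$ & $x+tx^2+sx^4$\\
\hline
\end{tabular}
\caption{The normal forms of \cite{GS}, the periodic points at which we interpolate, and the coordinate used, up to a scale factor.}
\label{table:1}
\end{table}

The closest precedent we know for this idea is in the analytic theory of unfoldings of parabolic points. There a family is compared with the time-one map of a vector field that has the same fixed points and multipliers \cite{CR,MRR}, or that agrees with it modulo $(f(x)-x)^2$ \cite{Ribon}. Interpolation at double nodes is a counterpart of that reduction which needs only a few derivatives. For the general theory of finitely smooth normal forms of families see \cite{IY}. The conjugacy results we need are classical, but we include short proofs. Beyond elementary analysis, the only results quoted are the Implicit Function Theorem and the formula for Hermite interpolation.

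These tools are collected in \S\ref{sect:basics} and the theorems are stated in \S\ref{sect:results}. The four bifurcations occupy \S\S\ref{sect:tc}--\ref{sect:pd}, and \S\ref{sect:conc} concludes. The appendices settle an additional question about the images of the conjugacies, and are not used in the proofs of the four theorems.

\section{Conjugacies and interpolation}
\label{sect:basics}

Throughout, $N=(\alpha,\beta)$ and $M=(\ta,\tb)$ are bounded intervals containing $0$. The maps $f$ and $g$ are $C^r$, $r\ge2$, with non-zero derivative on $\overline N$ and $\overline M$ respectively. We may alter them outside these intervals so that they are diffeomorphisms of $\mathbb R$. The \emph{basin of attraction} in $N$ of a periodic orbit consists of the points whose forward orbits stay in $N$ and converge to it. The \emph{basin of repulsion} is defined in the same way using $f^{-1}$.

\begin{definition}
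Let $U$ and $V$ be open sets. We call $f|_U$ \emph{$C^k$-conjugate to} $g|_V$ if there is a $C^k$ diffeomorphism $h$ from $U$ onto $V$ such that, for $x,z\in U$, we have $f(x)=z$ if and only if $g(h(x))=h(z)$. If $U\subseteq N$ and $V\subseteq M$ we then say that $f|_N$ and $g|_M$ are \emph{$C^k$-conjugate on $U$}.
\end{definition}

We begin with the linearization of Koenigs \cite{Koenigs} and Sternberg \cite{Sternberg}. That it loses no derivative is also known, see \cite[\S3.6]{Navas}.

\begin{lemma}\label{le:lin}
Let $x^*$ be a fixed point of $f$ with multiplier $\lambda$, $0<|\lambda|<1$, and let $B$ be the largest open interval about $x^*$ on which $f^n\to x^*$. Then $\phi_f=\lim\lambda^{-n}(f^n-x^*)$ is an increasing $C^r$ diffeomorphism from $B$ onto $\mathbb R$, and $\phi_f\circ f=\lambda\phi_f$.
\end{lemma}

\begin{proof}
Take $x^*=0$ and work on a compact interval in $B$ containing $0$. Put $\phi_n=\lambda^{-n}f^n$ and $\ell=\log(f'/\lambda)$, so that $\ell$ is $C^{r-1}$, $\ell(0)=0$ and
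\[
\log\phi_n'=\sum_{j<n}\ell\circ f^j=\sum_{j<n}\ell\circ(\lambda^j\phi_j).
\]
Since $f^j\to0$ uniformly at a geometric rate, the series converges uniformly. Hence $\phi_n$ converges in $C^1$ to a function with positive derivative. If the $\phi_j$ are bounded in $C^k$, $1\le k<r$, then by the chain rule the $j$th term is $O(|\lambda|^j)$ in $C^k$, so $\phi_n$ converges in $C^{k+1}$. By induction $\phi_f$ is $C^r$. The functional equation is the limit of $\phi_n\circ f=\lambda\phi_{n+1}$. As $f(B)=B$, the interval $\phi_f(B)$ is invariant under division by $\lambda$, and so equals $\mathbb R$.
\end{proof}

If $g$ has a fixed point with the same multiplier, the two intervals $B$ are therefore conjugated by each of the maps
\begin{equation}\label{eq:h}
h_\sigma=\phi_g^{-1}\circ(\sigma\phi_f),\qquad \sigma>0.
\end{equation}
This gives the following form of a theorem of Belitskii \cite{Belitskii}.

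\begin{proposition}\label{pr:hyp}
Let $f$ and $g$ be increasing, with the same number $n\ge2$ of fixed points in $N$ and $M$ and none at the endpoints. Suppose that corresponding fixed points, taken in order, have equal multipliers different from $1$. Then $f$ restricted to any basin in $N$ is $C^r$-conjugate to $g$ restricted to the corresponding basin in $M$.
\end{proposition}

\begin{proof}
Passing to inverses if necessary, assume that the fixed point attracts. Its basin is $B\cap N$. If it has a neighbouring fixed point on each side, the basin is $B$ and any $h_\sigma$ will do. Otherwise exactly one end of the basin is an endpoint of $N$. This endpoint lies in $B$, and we choose $\sigma$ to send it to the corresponding endpoint of $M$.
\end{proof}

At the bifurcation the fixed point is not hyperbolic. The result needed there is found in \cite{KCG}. The proof below uses the vector field of Szekeres \cite{Szekeres}, and \cite{EN} gives this approach together with sharper results.

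\begin{proposition}\label{pr:par}
Let $f$ and $g$ be increasing, with $0$ as their only fixed point in $\overline N$ and $\overline M$. Suppose
\[
f(x)=x-cx^{k+1}+o(x^{k+1}),\qquad g(y)=y-\tilde cy^{k+1}+o(y^{k+1}),
\]
where $k\ge1$ is an integer and $c,\tilde c>0$. Then $f|_N$ is $C^1$-conjugate to $g|_M$.
\end{proposition}

\begin{proof}
On $(0,\beta]$ put $v(x)=f(x)-x<0$ and $X_n=(v\circ f^n)/(f^n)'$. Write $x_n=f^n(x)$. By the mean value theorem $v(x_{n+1})=f'(\zeta_n)v(x_n)$ for some $\zeta_n\in(x_{n+1},x_n)$, so $X_{n+1}(x)/X_n(x)=f'(\zeta_n)/f'(x_n)$. The intervals $(x_{n+1},x_n)$ are disjoint and $x_n\to0$ uniformly. Hence $X_n$ converges to a continuous function $X=X_f<0$ with
\begin{equation}\label{eq:X}
\left|\log\frac{X(x)}{X_n(x)}\right|\le\int_0^{f^n(x)}\left|\frac{f''}{f'}\right|,\qquad n\ge0.
\end{equation}
In particular $X\sim X_0=v$ as $x\to0$. Also $X\circ f=f'X$, because $X_n\circ f=f'X_{n+1}$.

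Let $T_f(x)=\int_\beta^x dz/X(z)$. Then $T_f(f(x))-T_f(x)=\int_x^{x+v(x)}dz/X(z)$ has zero derivative. It tends to $1$ as $x\to0$, since $X\sim v$ and $v'(0)=0$. Thus $T_f\circ f=T_f+1$. Moreover $T_f(x)\sim1/(kcx^k)$, so $T_f$ is a $C^1$ diffeomorphism from $(0,\beta]$ onto $[0,\infty)$.

It follows that $h=T_g^{-1}\circ T_f$ is a conjugacy from $(0,\beta)$ onto $(0,\tb)$. As $x\to0$, the identity $T_g(h(x))=T_f(x)$ gives $h(x)/x\to\kappa=(c/\tilde c)^{1/k}$, and then
\[
h'(x)=\frac{X_g(h(x))}{X_f(x)}\to\frac{\tilde c\,\kappa^{k+1}}{c}=\kappa.
\]
For the negative side, apply this to $-f(-x)$ and $-g(-y)$ if $k$ is even, and to their inverses if $k$ is odd. The constants $c$ and $\tilde c$ are unchanged, so the two halves join with the same derivative $\kappa$.
\end{proof}

When there are no fixed points we use a fundamental domain, as in \cite{GS}.

\begin{proposition}\label{pr:none}
Let $f$ and $g$ be increasing, with $f(x)<x$ on $\overline N$ and $g(y)<y$ on $\overline M$. Suppose that for some $n$
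\begin{equation}\label{eq:transit}
f^{n+1}(\beta)<\alpha\le f^n(\beta),\qquad g^{n+1}(\tb)<\ta\le g^n(\tb),
\end{equation}
with equality in both or in neither. Then $f|_N$ is $C^r$-conjugate to $g|_M$.
\end{proposition}

\begin{proof}
Extend both maps to $\mathbb R$ without fixed points, and let $\tau(x)=x-\beta+\tb$. Choose an increasing $C^r$ diffeomorphism $h:[f(\beta),\beta]\to[g(\tb),\tb]$ that equals $\tau$ near $\beta$, equals $g\circ\tau\circ f^{-1}$ near $f(\beta)$, and sends $f^{-n}(\alpha)$ to $g^{-n}(\ta)$. This is possible because the last two points are both interior or both right endpoints. The maps $g^j\circ h\circ f^{-j}$, $j\in\mathbb Z$, join to a $C^r$ conjugacy on $\mathbb R$ that sends $\alpha$ to $\ta$ and $\beta$ to $\tb$.
\end{proof}

Three of the four skeletons come from one standard lemma.

\begin{lemma}\label{le:fold}
Let $K(x,\mu)$ be $C^3$, with $K=K_x=0$ and $K_{xx}<0<K_\mu$ at $(0,0)$. If $N$ is small enough, and then $\mu$ is small enough, $K(\cdot,\mu)$ has in $\overline N$ no zero for $\mu<0$, only the zero $0$ for $\mu=0$, and exactly two zeros $x_-<0<x_+$ for $\mu>0$. These satisfy $x_\pm K_x(x_\pm,\mu)<0$ and $x_\pm=\chi(\pm\sqrt\mu)$, where $\chi$ is $C^1$, $\chi(0)=0$ and $\chi'(0)^2=-2K_\mu/K_{xx}|_{(0,0)}$.
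\end{lemma}

\begin{proof}
Work in a rectangle on which $K_{xx}<0<K_\mu$. There $K(x,0)<0$ for $x\ne0$, and so $K<0$ for $\mu<0$. For small $\mu>0$ the strictly concave function $K(\cdot,\mu)$ is positive at $0$ and negative at the ends of $N$. This gives the two zeros and the signs of $K_x$. By the Implicit Function Theorem the zero set is locally a graph $\mu=x^2w(x)$, where $w$ is $C^1$ and $w(0)=-K_{xx}/(2K_\mu)$. Take $\chi$ to be the inverse of $x\sqrt{w(x)}$.
\end{proof}

We also count zeros in this way for the normal forms, with $\nu$ in place of $\mu$. The strict inequalities used in the count persist when $a$ and $b$ vary slightly, so the same $M$ and the same bound on $\nu$ serve for all nearby $a$ and $b$.

The last tool is Hermite interpolation, in Newton's form with the Genocchi--Hermite formula for the coefficients, see \cite{deBoor}.

\begin{theorem}[Hermite interpolation]
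Let $F$ be $C^{d+1}$ on a compact interval containing the nodes $z_0,\dots,z_d$, which need not be distinct. There is a unique polynomial $P$ of degree at most $d$ such that $P^{(i)}(z)=F^{(i)}(z)$ whenever $z$ occurs more than $i$ times among the nodes. It is
\[
P(x)=\sum_{j=0}^d\frac{A_j}{j!}\prod_{i<j}(x-z_i),
\]
where $A_j$ is the mean of $F^{(j)}(\theta_0z_0+\dots+\theta_jz_j)$ over the simplex $\theta_i\ge0$, $\sum\theta_i=1$. On the interval,
\begin{equation}\label{eq:error}
|F(x)-P(x)|\le\frac{\max|F^{(d+1)}|}{(d+1)!}\prod_{i=0}^d|x-z_i|.
\end{equation}
\end{theorem}

Three consequences are immediate.
\begin{itemize}
\item[(H1)] If every point of a periodic orbit of $F$ is a double node, then it is also a periodic orbit of $P$, with the same multiplier.
\item[(H2)] If $F$ is $C^r$ jointly in $x$ and some parameters, then the coefficients of $P$ are $C^{r-d}$ functions of the nodes and parameters, even where nodes collide.
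\item[(H3)] If all the nodes are $0$, then $P$ is the Taylor polynomial of $F$ at $0$.
\end{itemize}

\section{Bifurcation theorems}
\label{sect:results}

From now on $f(x,\mu)$ is a $C^r$ family with $f(0,0)=0$, and $g$ is the relevant map of Table~\ref{table:1}. Partial derivatives of $f$ written without arguments are taken at $(0,0)$. Each theorem asserts that there are intervals $N$ and $M$ independent of $\mu$, a number $\mu_0>0$, and coefficients of $g$ defined for $|\mu|<\mu_0$, with the properties listed. All conjugacies are increasing and take periodic points to the corresponding periodic points.

\begin{theorem}[Saddle-node]\label{thm:sn}
Let $r\ge4$, $f_x=1$, $f_\mu>0$ and $f_{xx}<0$. Then $f$ has no fixed point in $N$ for $\mu<0$ and two for $\mu>0$. There are continuous $\nu(\mu)$ and $a(\mu)$ with
\[
\nu(0)=0,\qquad\lim_{\mu\to0^+}\nu'(\mu)=-\frac{f_\mu f_{xx}}2,\qquad a(0)=\frac{2f_{xxx}}{3f_{xx}^2},
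\]
such that $f|_N$ is $C^r$-conjugate to $g|_M$ for $\mu<0$ and $C^1$-conjugate to $g|_M$ for $\mu=0$. For $\mu>0$ they are $C^r$-conjugate on the basin of each fixed point.
\end{theorem}

In the other three theorems we assume, as \cite{GS} does, that $f(0,\mu)=0$ for all small $\mu$.

\begin{theorem}[Transcritical]\label{thm:tc}
Let $r\ge4$, $f_x=1$, $f_{xx}<0$ and $f_{x\mu}>0$. Then $f$ has two fixed points in $N$ for $\mu\ne0$. There are a $C^{r-1}$ function $\nu(\mu)$ and a $C^{r-3}$ function $a(\mu)$ with
\[
\nu(0)=0,\qquad\nu'(0)=f_{x\mu},\qquad a(0)=\frac{2f_{xxx}}{3f_{xx}^2},
\]
such that $f|_N$ is $C^1$-conjugate to $g|_M$ for $\mu=0$. For $\mu\ne0$ they are $C^r$-conjugate on the basin of each fixed point.
\end{theorem}

\begin{theorem}[Supercritical pitchfork]\label{thm:pf}
Let $r\ge6$, $f_x=1$, $f_{xx}=0$, $f_{x\mu}>0$ and $f_{xxx}<0$. For $\mu<0$ the origin is stable and is the only fixed point in $N$. For $\mu>0$ it is unstable and there are exactly two others, both stable. There are a $C^{r-1}$ function $\nu(\mu)$ and continuous $a(\mu)$ and $b(\mu)$ with $\nu(0)=0$, $\nu'(0)=f_{x\mu}$ and
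\begin{equation}\label{eq:pfvalues}
a(0)=\frac{3f_{xxxxx}}{10f_{xxx}^2}-\frac{3f_{xxxx}^2}{8f_{xxx}^3},\qquad
b(0)=\sqrt{\frac6{-f_{xxx}}}\left(\frac{f_{xxxx}}{4f_{xxx}}+\frac{f_{xx\mu}}{2f_{x\mu}}\right),
\end{equation}
such that $f|_N$ is $C^1$-conjugate to $g|_M$ for $\mu=0$. For $\mu\ne0$ they are $C^r$-conjugate on the basin of each fixed point.
\end{theorem}

\begin{theorem}[Supercritical period-doubling]\label{thm:pd}
Let $r\ge6$, $f_x=-1$, $3f_{xx}^2+2f_{xxx}>0$ and $f_{x\mu}<0$. The origin is the only fixed point in $N$. It is stable for $\mu<0$, while for $\mu>0$ it is unstable and $N$ contains a stable orbit of period two. There are a $C^{r-1}$ function $\nu(\mu)$ and a continuous $a(\mu)$ with $\nu(0)=0$, $\nu'(0)=-f_{x\mu}$ and
\begin{equation}\label{eq:pdvalue}
a(0)=\frac{\frac{45}4f_{xx}^4+\frac{39}2f_{xx}^2f_{xxx}+9f_{xx}f_{xxxx}+\frac65f_{xxxxx}}{(3f_{xx}^2+2f_{xxx})^2},
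\end{equation}
such that $f|_N$ is $C^1$-conjugate to $g|_M$ for $\mu=0$. For $\mu<0$ they are $C^r$-conjugate on $N$. For $\mu>0$ they are $C^r$-conjugate on the basin of repulsion of the origin, and on the basin of attraction $N\setminus\{0\}$ of the period-two orbit.
\end{theorem}

These are Theorems 3.1--3.4 of the arXiv version of \cite{GS}, slightly strengthened. There the conjugacies on basins are $C^{r-1}$, and the last two theorems assume $r\ge7$.

One may also ask that a conjugacy on a basin in $N$ have as its image the \emph{whole} of the corresponding basin in the fixed interval $M$. Our proofs give this directly unless the basin reaches both ends of $N$. That happens only for the pitchfork and period-doubling bifurcations, where \cite{GS} does not discuss the endpoints. The complete answer is as follows.

\begin{proposition}\label{pr:onto}
The intervals and coefficients can be chosen so that every basin in $N$ is mapped onto the corresponding basin in $M$, except for that of the period-two orbit. The image of the latter contains $g(M)\setminus\{0\}$, but there are $C^\infty$ families for which it cannot equal $M\setminus\{0\}$ for all small $\mu>0$.
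\end{proposition}

Appendices \ref{app:onto} and \ref{app:example} supply the parts of this that are not obtained along the way. In the proofs we write
\[
c_j=\frac1{j!}\frac{\partial^jf}{\partial x^j}(0,0),\qquad\lambda=f_x(0,\mu).
\]
Except in \S\ref{sect:pd}, $N$ and $M$ are any sufficiently small intervals. The number $\mu_0$ is always chosen last.

\section{The transcritical bifurcation}
\label{sect:tc}

\subsection{Step 1: the skeleton}
Write $f=x+xK(x,\mu)$. Then $K$ is $C^{r-1}$, and at the origin $K=0$ and $K_x<0<K_\mu$. So $K(\cdot,\mu)$ has a single zero $x_1(\mu)$ in $\overline N$, which is $C^{r-1}$ and vanishes only at $\mu=0$. The fixed points are $0$ and $x_1$. Their multipliers $1+K(0,\mu)$ and $1+x_1K_x(x_1,\mu)$ differ from $1$ when $\mu\ne0$. The same count holds for $g$ in $\overline M$.

\subsection{Step 2: interpolation}
Let $P(x)=\lambda x+p_2x^2+p_3x^3$ interpolate $f(\cdot,\mu)$ at $0,0,x_1,x_1$. By (H2) and (H3), $p_2$ and $p_3$ are $C^{r-3}$ in $\mu$ and equal $c_2<0$ and $c_3$ at $\mu=0$. The scaling $y=-p_2x$ turns $P$ into $g$, with
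\[
\nu=\lambda-1,\qquad a=p_3/p_2^2.
\]
These functions have the smoothness and the values at $\mu=0$ stated in Theorem~\ref{thm:tc}.

\subsection{Step 3: differentiable conjugacies}
By (H1), the points $0$ and $-p_2x_1$ are fixed by $g$ and have the multipliers of $0$ and $x_1$ under $f$. For small $\mu\ne0$ they are the two fixed points of $g$ in $M$, so Proposition~\ref{pr:hyp} applies. For $\mu=0$ use Proposition~\ref{pr:par} with $k=1$. This proves Theorem~\ref{thm:tc}.\qed

\section{The saddle-node bifurcation}
\label{sect:sn}

\subsection{Step 1: the skeleton}
Lemma~\ref{le:fold} applies to $K=f-x$ and to $g-y$. Thus $f$ has no fixed point in $\overline N$ for $\mu<0$. For $\mu=m^2>0$ it has the two fixed points $\chi(\pm m)$, with multipliers different from $1$, and $\chi'(0)^2=-f_\mu/c_2$.

\subsection{Step 2: interpolation}
Let $P$ be the cubic that interpolates $f(\cdot,m^2)$ with double nodes $\chi(\pm m)$. Its coefficients are $C^1$ in $m$, and at $m=0$ we have $P'(0)=1$ and $P''(0)\ne0$. Hence $P'(\xi)=1$ has a $C^1$ solution $\xi(m)$ with $\xi(0)=0$. Expanding about it,
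\[
P(x)=x+p_0+p_2(x-\xi)^2+p_3(x-\xi)^3,
\]
where $(p_0,p_2,p_3)=(0,c_2,c_3)$ at $m=0$. The substitution $y=-p_2(x-\xi)$ turns $P$ into $g$, with
\[
\nu=-p_0p_2,\qquad a=p_3/p_2^2.
\]
Taking $m=\sqrt\mu$ defines $\nu$ and $a$ for $\mu\ge0$, with the required values at $0$.

To find the limit of $\nu'$, use the fixed points $y_\pm(m)=-p_2(\chi(\pm m)-\xi)$ of $g$. They are $C^1$, vanish at $m=0$ and satisfy $\nu=y_\pm^2-ay_\pm^3$. So, for either sign,
\[
\frac{d\nu}{d\mu}=\frac1{2m}\frac{d\nu}{dm}\to y_\pm'(0)^2\qquad\text{as }m\to0^+.
\]
The numbers $y_\pm'(0)$ thus have equal squares. They differ by $-2c_2\chi'(0)\ne0$, so they are opposite, and the limit is $c_2^2\chi'(0)^2=-f_\mu f_{xx}/2$.

\subsection{Step 3: differentiable conjugacies}
For $\mu>0$ use (H1) and Proposition~\ref{pr:hyp}, and for $\mu=0$ use Proposition~\ref{pr:par} with $k=1$.

For $\mu<0$ we follow \cite{GS}: put $a=a(0)$ and choose $\nu$ to match the number of iterates needed to cross the interval. Up to the time they leave $N$, the iterates of $\beta$ are continuous and strictly increasing in $\mu$. They never leave when $\mu=0$, and they do leave for each small $\mu<0$. So for all large $n$, the small $\mu\le0$ for which the first $n$ iterates lie in $N$ form an interval $(\mu_n,0]$. Here $f^n(\beta,\mu_n)=\alpha$, and $\mu_n$ increases strictly to $0$.

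Define $\nu_n$ in the same way for $g$ and $M$, and let $\nu(\mu)$ be any smooth, strictly increasing function with $\nu(\mu_n)=\nu_n$. Then $\nu\to0$ as $\mu\to0^-$. For $\mu\in[\mu_n,\mu_{n+1})$ the inequalities \eqref{eq:transit} hold, each with equality exactly at $\mu=\mu_n$. Proposition~\ref{pr:none} completes the proof of Theorem~\ref{thm:sn}.\qed

\section{The pitchfork bifurcation}
\label{sect:pf}

\subsection{Step 1: the skeleton}
Lemma~\ref{le:fold} applies to $K=(f-x)/x$ and to $(g-y)/y$. The fixed points of $f$ are $0$ and, for $\mu=m^2>0$, the points $x_\pm=\chi(\pm m)$. Their multipliers $1+K(0,\mu)$ and $1+x_\pm K_x(x_\pm,\mu)$ give the stated stabilities.

\subsection{Step 2: interpolation}
The normal form has no quartic term, so we allow one parameter $t$ in the coordinate. Put $u=\psi(x)=x/(1-tx)$ and $F=\psi\circ f(\cdot,m^2)\circ\psi^{-1}$. Let
\begin{equation}\label{eq:quintic}
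P(u)=\lambda u+p_2u^2+p_3u^3+p_4u^4+p_5u^5
\end{equation}
interpolate $F$ with double nodes $0$ and $u_\pm=\psi(\chi(\pm m))$. By (H2) the $p_j$ are $C^1$ in $(t,m)$. At $m=0$, since $x=u/(1+tu)$ and $\psi'(x)=(1+tu)^2$,
\[
F(u)-u=\psi'(x)\bigl(f(x,0)-x\bigr)+O(x^6)=\frac{c_3u^3}{1+tu}+\frac{c_4u^4}{(1+tu)^2}+c_5u^5+O(u^6).
\]
By (H3), at $m=0$ we therefore have
\[
p_3=c_3<0,\qquad p_4=c_4-tc_3,\qquad p_5=c_5-2tc_4+t^2c_3.
\]
The Implicit Function Theorem solves $p_4=0$ for $t=t(m)$, with $t(0)=c_4/c_3$. For $\mu>0$ the scaling $y=\sqrt{-p_3}\,u$ now turns $P$ into $g$, with
\[
\nu=\lambda-1,\qquad a=\frac{p_5}{p_3^2},\qquad b=\frac{p_2}{\nu\sqrt{-p_3}}.
\]
As $\mu\to0^+$ we get $a\to c_5/c_3^2-c_4^2/c_3^3$. For $b$, divide the error bound \eqref{eq:error} by $u^2$ and let $u\to0$. This gives
\[
p_2=\tfrac12F''(0)+O(u_-^2u_+^2)=\tfrac12f_{xx}(0,\mu)+t\lambda\nu+O(\mu^2),
\]
so $p_2/\nu\to f_{xx\mu}/(2f_{x\mu})+c_4/c_3$. The limits of $a$ and $b$ are thus the values \eqref{eq:pfvalues}. For $\mu\le0$ keep $\nu=\lambda-1$ and hold $a$ and $b$ at these values.

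\subsection{Step 3: differentiable conjugacies}
For $\mu>0$ use (H1) and Proposition~\ref{pr:hyp}, and for $\mu=0$ use Proposition~\ref{pr:par} with $k=2$. For $\mu<0$ the origin attracts all of $\overline N$ and $\overline M$ and has the same multiplier for both maps. Use \eqref{eq:h}, with the largest $\sigma$ for which $h_\sigma(N)\subseteq M$. This proves Theorem~\ref{thm:pf}.\qed

\section{The period-doubling bifurcation}
\label{sect:pd}

\subsection{Step 1: the skeleton}
Put $A=c_2^2+c_3=(3f_{xx}^2+2f_{xxx})/12>0$. The second iterate is $x-2Ax^3+O(x^4)$ at $\mu=0$, and its multiplier $\lambda^2$ at the origin has derivative $-2f_{x\mu}>0$ there. So $f^2$, and likewise $g^2$, has the skeleton of \S\ref{sect:pf}. Being decreasing, $f$ fixes only the origin and exchanges $x_-$ and $x_+$.

\subsection{Step 2: interpolation}
Both even terms must now be removed. Define $F$ and $P$ as in \eqref{eq:quintic}, but with $\psi(x)=x+tx^2+sx^4$. At $m=0$, (H3) gives $\psi\circ f=P\circ\psi+O(x^6)$. Comparing coefficients shows that $p_2=c_2+2t$, and that $p_3$ and $p_4-2s$ depend only on $t$. Hence the equations $p_2=p_4=0$ have a unique solution $(t,s)$ at $m=0$, with Jacobian determinant $4$. The Implicit Function Theorem continues it to small $m$.

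At this solution, with $m=0$ and $t=-c_2/2$, the coefficients of $x^3$, $x^4$ and $x^5$ give
\begin{align*}
c_3-2tc_2&=p_3,\\
c_4+t(c_2^2-2c_3)+2s&=3tp_3,\\
c_5+2t(c_2c_3-c_4)-4sc_2&=3t^2p_3+p_5.
\end{align*}
Thus $p_3=A$ and $p_5=\frac54c_2^4+\frac{13}4c_2^2c_3+3c_2c_4+c_5$ at $m=0$. For $\mu\ge0$ the scaling $y=\sqrt{p_3}\,u$ turns $P$ into $g$, with
\[
\nu=-1-\lambda,\qquad a=p_5/p_3^2,
\]
and $a(0)$ is the value \eqref{eq:pdvalue}. For $\mu<0$ keep $\nu=-1-\lambda$ and put $a=a(0)$. By (H1) and the choice of $\nu$, all corresponding multipliers agree.

\subsection{Step 3: differentiable conjugacies}
We pass from the second iterates to the maps by a device used in \cite{GS,OR}. Let $h$ be an increasing conjugacy from $f^2$ to $g^2$ between forward invariant intervals with left endpoint $0$. Extend it by
\begin{equation}\label{eq:reflect}
h=g^{-1}\circ h\circ f\qquad\text{for }x<0.
\end{equation}
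Then $h\circ f=g\circ h$ for $x<0$ by definition, and for $x>0$ because $h\circ f=g^{-1}\circ h\circ f^2=g\circ h$.

At $\mu=0$ apply this to the positive half of the conjugacy that Proposition~\ref{pr:par} gives for $f^2$ and $g^2$. The result is $C^1$ at $0$, since $f'(0)=g'(0)$. Choose $\tb>0$ small and $\ta$ with $-\tb<\ta<g(\tb)$, and put $N=h^{-1}(M)$. This settles $\mu=0$. It also gives $f(\overline N)\subset N$ and $g(\overline M)\subset M$, and these inclusions persist for small $\mu$.

For $\mu<0$ use \eqref{eq:h} as in \S\ref{sect:pf}. For $\mu>0$, applying \eqref{eq:h} to $f^{-1}$ and $g^{-1}$ at the origin conjugates the basins of repulsion $(x_-,x_+)$ and $(y_-,y_+)$, where $y_\pm$ are the period-two points of $g$.

Finally, take $h_\sigma$ for $f^2$ and $g^2$ at $x_+$ and $y_+$. It is defined on $(0,\beta]$ and extends to $[\alpha,0)$ by \eqref{eq:reflect}. As $\sigma$ increases from $0$, the images of $\alpha$ and $\beta$ move outwards from $y_-$ and $y_+$. Stop when the first of them reaches an endpoint of $M$. Then $h_\sigma$ maps $N\setminus\{0\}$ into $M$, which proves Theorem~\ref{thm:pd}.\qed

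\medskip
The interval $(h_\sigma(\alpha),h_\sigma(\beta))$ shares an endpoint with $M$ and is mapped into itself by the decreasing map $g$. It therefore contains $g(M)$, as claimed in Proposition~\ref{pr:onto}.

\section{Conclusion}
\label{sect:conc}

A truncated normal form is a Taylor polynomial of the map in a well chosen coordinate. An extended normal form is a Hermite interpolant of the map in such a coordinate. This explains the degrees in Table~\ref{table:1}, since $n$ bifurcating points require degree $2n-1$. It also explains why $a(0)$ is the coefficient produced by the usual Taylor series reduction at the bifurcation point. The matching equations of \cite{GS} are singular because the periodic points collide, and (H2) deals with that collision for all four bifurcations at once.

\appendix
\section{Matching both endpoints when $\mu<0$}
\label{app:onto}

In \S\S\ref{sect:pf} and \ref{sect:pd} the coefficients $a$ and $b$ played no part for $\mu<0$. Here we use one of them to obtain $h_\sigma(N)=M$. By \eqref{eq:h}, such a $\sigma$ exists exactly when $R_f=R_g$, where
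\[
R_f=\log\left|\frac{\phi_f(\beta)}{\phi_f(\alpha)}\right|,\qquad R_g=\log\left|\frac{\phi_g(\tb)}{\phi_g(\ta)}\right|.
\]
These are continuous in the parameters for $\mu,\nu<0$, because the convergence in Lemma~\ref{le:lin} is locally uniform in them.

The construction of $X_f$ and the bound \eqref{eq:X} used only that $f$ is increasing and $0<f(x)<x$. They apply equally at an attracting hyperbolic fixed point, on either side of it. There $v(x)\sim(\lambda-1)x$, so the definition of $X_f$ gives
\begin{equation}\label{eq:logder}
\phi_f'/\phi_f=(\lambda-1)/X_f.
\end{equation}

\subsection{The pitchfork bifurcation}
Take $N$ and $M$ symmetric about $0$, and put $a=a(0)$ and $\nu=-\ee^2$ with $\ee>0$. Suppressing $\mu$, write $f=x+xK(x)$, where
\[
K(x)=\nu+k_1x+k_2x^2+k_3x^3+O(x^4).
\]
As $\mu\to0^-$ we have $k_1/\nu\to\gamma=f_{xx\mu}/(2f_{x\mu})$, $k_2\to c_3$ and $k_3\to c_4$. On a small $N$, therefore, $-K$ is at least a positive constant times $\ee^2+x^2$, and $f''=O(\ee^2+|x|)$. By \eqref{eq:logder}, and \eqref{eq:X} with $n=0$,
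\[
\frac{\phi_f'(x)}{\phi_f(x)}=\frac{\nu}{xK(x)}+O\left(\ee^2\,\frac{\ee^2+|x|}{\ee^2+x^2}\right).
\]
Add the values at $x$ and $-x$ and integrate over $(0,\beta)$. This gives
\[
R_f=\ee^2\int_0^\beta\frac{K(x)-K(-x)}{xK(x)K(-x)}\,dx+O(\ee^2|\log\ee|).
\]
After the substitution $x=\ee z$ and division by $\ee$, the integrand is bounded by a constant times $1/(1+z^2)$. By dominated convergence,
\[
\frac{R_f}{\ee}\to2\int_0^\infty\frac{c_4z^2-\gamma}{(1-c_3z^2)^2}\,dz=-\frac\pi2\,\frac{c_4/c_3+\gamma}{\sqrt{-c_3}}=-\frac\pi2\,b(0).
\]
The same calculation for $g$, with $b$ fixed, gives $R_g/\ee\to-\pi b/2$.

Increasing $b$ lowers $g(y)$ for each $y\ne0$. It therefore lowers $\phi_g(y)$, and does so strictly because $\phi_g=\lambda^{-1}\phi_g\circ g$. Since $\phi_g(\ta)<0<\phi_g(\tb)$, the quantity $R_g$ is strictly decreasing in $b$. So for small $\mu<0$ the equation $R_g=R_f$ has a unique solution $b(\mu)$ near $b(0)$. This solution is continuous and tends to $b(0)$, as required.

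\subsection{The period-doubling bifurcation}
Keep the intervals of \S\ref{sect:pd}. From $\phi_f(f(\alpha))=\lambda\phi_f(\alpha)$, $|\lambda|=1+\nu$ and \eqref{eq:logder} for $f^2$,
\[
\frac{R_f}{\nu}=\frac{\log(1+\nu)}{\nu}+(2+\nu)\int_{f(\alpha)}^{\beta}\frac{dx}{X_{f^2}(x)},
\]
and similarly for $g$. By \eqref{eq:X} and Dini's theorem, $X_{f^2}$ and $X_{g^2}$ are continuous in the parameters up to $\mu=0$. Hence $(R_g-R_f)/\nu$ extends continuously in $(\mu,a)$ to $\mu=0$. It vanishes at $(0,a(0))$, because the conjugacy constructed there carries one integral to the other. A continuous solution $a(\mu)$ of $R_g=R_f$ through $a(0)$ therefore exists, provided that $R_g/\nu$ is strictly monotonic in $a$ for each small $\nu\le0$.

To check this put $G=-g=y\,q(z)$, where $z=y^2$ and $q(z)=1+\nu-z-az^2$. As $g$ is odd, $\phi_g=\phi_G$ is odd and
\[
\frac{R_g}{\nu}=\int_{-\ta}^{\tb}\frac{dy}{X_G(y)},\qquad\text{where }-\ta<\tb.
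\]
Measure the derivative of $G$ against the weight $W(y)=y(y^2-\nu)^{3/2}$, by setting
\[
D(y)=\frac{G'(y)W(y)}{W(G(y))}=\left(1+\frac{2zq'}q\right)\left(1-(1+q)\Bigl(z+\frac{az^3}{z-\nu}\Bigr)\right)^{-3/2}.
\]
Since $0<z/(z-\nu)\le1$, differentiation gives
\[
\frac{\partial\log D}{\partial z}=1+O(z+|\nu|),\qquad
\frac{\partial\log D}{\partial a}=z^2\left(-4+\frac{3z}{z-\nu}+O(z+|\nu|)\right).
\]
So, on a small $M$, the function $D$ increases with $y>0$ and strictly decreases with $a$. For $\nu<0$ the definition of $X_G$ gives
\[
\frac1{X_G(y)}=-\frac{|\nu|^{1/2}}{W(y)}\prod_{j\ge0}D(G^j(y)).
\]
Every factor decreases with $a$, because no $G^j(y)$ increases with $a$. Keeping only the first factor, we find for $a_1<a_2$ that
\[
\frac{X_G(y;a_2)}{X_G(y;a_1)}\ge\frac{D(y;a_1)}{D(y;a_2)}>1.
\]
The first inequality extends to $\nu=0$ by continuity and the second holds there too. This proves the monotonicity.

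\section{The endpoints of the period-two basin}
\label{app:example}

We construct the family required in Proposition~\ref{pr:onto}. Let $\eta(\mu)$ be a $C^\infty$ function that, in every interval $(0,\mu_0)$, vanishes on some subinterval but not identically. Put
\[
g_0(y)=-(1+\mu)y+y^3,\qquad\psi(x)=x+\eta(\mu)x^2,\qquad f=\psi^{-1}\circ g_0\circ\psi.
\]
Suppose that Theorem~\ref{thm:pd} holds for some small intervals $N$ and $M$, with a conjugacy $h$ from $N\setminus\{0\}$ onto $M\setminus\{0\}$ for every small $\mu>0$. The multipliers at the origin give $\nu=\mu$. The period-two points of $g$ are $\pm\sqrt z$ with $z+az^2=\nu$, and their multiplier is $(1-2\nu-2az^2)^2$. This must equal $(1-2\mu)^2$, so $a=0$ and $g=g_0$.

Let $\phi$ be the linearizing coordinate of $-g_0$ at $\sqrt\mu$, and put $\Phi(y)=\phi(|y|)$. The map $H=h\circ\psi^{-1}$ commutes with $g_0$. A $C^1$ map that commutes with a linear contraction is linear, so $\Phi\circ H$ is a constant multiple of $\Phi$ on each side of $0$. The two constants are equal because $g_0$ exchanges the sides. They are positive because $\Phi$ is unbounded only below. Comparing endpoints, and writing $L(x,y)=\log(\Phi(y)/\Phi(x))$, we obtain
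\[
L(\psi(\alpha),\psi(\beta))^2=L(\ta,\tb)^2.
\]

For fixed arguments, $L$ is analytic in small $\mu>0$, since the limit defining $\phi$ converges uniformly for complex $\mu$ near each such value. The identity $L(\alpha,\beta)^2=L(\ta,\tb)^2$ holds on an interval where $\eta=0$, and hence for all small $\mu>0$. Therefore
\[
|L(\psi(\alpha),\psi(\beta))|=|L(\alpha,\beta)|\qquad\text{for all small }\mu>0.
\]
But for fixed $\mu$ the number $L(\psi(\alpha),\psi(\beta))$ is strictly increasing in $\eta$. If $\alpha+\beta\ne0$ it also has the sign of $\alpha+\beta$ for small $\eta$, while if $\alpha+\beta=0$ then $L(\alpha,\beta)=0$. In either case the last identity fails at small $\mu$ with $\eta(\mu)\ne0$. This contradiction completes the proof of Proposition~\ref{pr:onto}.\qed

\end{document}
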